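\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{observation}[equation]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\U}{\mathrm U}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\SBim}{\mathrm{SBim}}
\newcommand{\sSBim}{\mathrm{sSBim}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Kb}{\mathbf K^b}
\newcommand{\Kbloc}{\mathbf K^b_{\mathrm{loc}}}
\newcommand{\one}{\mathbf 1}
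\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bi}{\mathbf i}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\scal}{sc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}

\title[Braidings on spectral Soergel bimodules]{Braidings on spectral Soergel bimodules:\\ existence, classification and the singular case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For an $\EE_\infty$-ring spectrum $E$, we study the monoidal $(\infty,2)$-category of complexes of $E$-valued Soergel bimodules of type $A$. Liu constructed a braiding on it when $E$ is connective and receives an $\EE_\infty$-map from $\MU$. We prove that a braiding exists if and only if $E$ is complex orientable in the ordinary, homotopical sense. In particular there is none over the sphere spectrum. We determine the space of all braidings compatible with the fiber functor, and we extend both results to singular Soergel bimodules. The extension also applies to graded rational bimodules, where it gives the braiding by Rickard complexes expected by Dyckerhoff and Wedrich.
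\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Soergel bimodules \cite{So} categorify the Hecke algebras of the symmetric groups, and Rouquier complexes \cite{Ro} categorify the images of braids in them. Liu, Mazel-Gee, Reutter, Stroppel and Wedrich \cite{LMGRSW} showed that complexes of rational Soergel bimodules, for all numbers of strands at once, form an $\EE_2$-monoidal $(\infty,2)$-category. An explicit dg model for much of this structure is given in \cite{SW}.

Soergel bimodules come from the equivariant cohomology of Bott--Samelson spaces, so one may replace rational cohomology by a ring spectrum $E$, as in the work of Kitchloo \cite{Ki}. Liu \cite{Liu} did this for the whole $(\infty,2)$-category. He obtained a monoidal locally stable $(\infty,2)$-category $\Kbloc(\SBim_E)$ with a fiber functor $H$ to a symmetric monoidal Morita category $\Mor_E$. His main theorem assumes that $E$ is connective\footnote{He remarks that connectivity can be dropped if one gives up $E$-linearity.} and has an $\EE_\infty$-ring map $\MU\to E$. It gives a braiding compatible with $H$, which is unique once the crossing of two strands is required to be the Rouquier complex $R$.

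This leaves three questions. For which $E$ is there a braiding? How many braidings are there? Do they extend to the $(\infty,2)$-category $\sSBim_E$ of singular Soergel bimodules, whose strands are colored by positive integers? We answer all three.

Recall that $E$ is \emph{complex orientable} if $1$ is in the image of $\tilde E^2(\CP^\infty)\to\tilde E^2(\CP^1)=\pi_0E$.

\begin{theorem}\label{thm:A}
Let $E$ be an $\EE_\infty$-ring spectrum, and let $\cC$ be $\SBim_E$ or $\sSBim_E$. The following are equivalent.
\begin{enumerate}
\item $E$ is complex orientable.
\item The $\EE_1$-algebra structures on $\Kbloc(\cC)$ and on $H\colon\Kbloc(\cC)\to\Mor_E$ can be enhanced to $\EE_2$-algebra structures.
\item The ordinary monoidal category $h_1\Kbloc(\cC)$ admits a braiding.
\item The multiplication map $B_{121}\to B_{w_0}$ of bimodules on three strands has a section.
\end{enumerate}
\end{theorem}

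Condition (3) does not mention the fiber functor or the Rouquier complex. So for $E=\mathbb S$, $ko$ or $tmf$ there is no braiding of any kind. Adjoining the Thom twist that appears in the Rouquier complex does not help (Proposition~\ref{prop:twisted}).

Write $\sh k$ for the $k$-fold suspension of bimodules and $[k]$ for the shift of complexes.

\begin{theorem}\label{thm:B}
Let $E$ be complex orientable, and let $\cC$ be $\SBim_E$ or $\sSBim_E$. The space of enhancements in Theorem~\ref{thm:A}(2) is equivalent to the set of locally constant functions
\[\Spec\pi_0E\longrightarrow\{\pm1\}\times\ZZ .\]
The constant function $(\epsilon,j)$ corresponds to the braiding whose crossing of two $1$-colored strands is $R^{\epsilon}\sh{-j}[j]$. In particular, the enhancements with crossing $R$ form a contractible space.
\end{theorem}

The passage to singular bimodules is a general descent statement (Theorem~\ref{thm:descent}). It also applies to the classical $2$-category $\sSBim$ of graded singular Soergel bimodules over $\mathbb Q$ \cite{Wi}. This confirms an expectation of Dyckerhoff and Wedrich \cite[\S1.2, \S5.2]{DW}.

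\begin{theorem}\label{thm:C}
The braiding of \cite{LMGRSW} on $\Kbloc(\SBim)$ extends to $\Kbloc(\sSBim)$, compatibly with the fiber functor, and the space of such extensions is contractible. Up to grading and homological shifts, the crossing of two colored strands is the Rickard complex.
\end{theorem}

\begin{remark}
Complex orientability is strictly weaker than the existence of an $\EE_\infty$-map from $\MU$ (Example~\ref{ex:free}). We use bimodules over group algebras $E[T]$, where \cite{Liu} uses cochain algebras $E(BT)$. For orientable $E$ the two models are Koszul dual (Remark~\ref{rem:compare}). For other $E$ we take the group algebra model as the definition.
\end{remark}

\begin{remark}
Like \cite{Liu}, we obtain all higher coherences from the reduction theorem of \cite{LMGRSW}. Our proofs that $R$ is invertible and that bimodules slide through it are adapted from \cite{Liu}, with a duality argument in place of his calculation with formal group laws. The new ingredients are the extraction of an orientation from a splitting, the classification of crossings over an arbitrary $E$, and the descent theorem. The last is close in spirit to Elias's thick calculus \cite{El}.
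\end{remark}

\textbf{Outline.} Section~\ref{sec:top} treats Bott--Samelson spaces and gives a criterion for orientability. Section~\ref{sec:bim} studies the associated bimodules and their splittings. Section~\ref{sec:cat} sets up the $(\infty,2)$-categories. Section~\ref{sec:braid} constructs, obstructs and classifies braidings on $\Kbloc(\SBim_E)$. Section~\ref{sec:sing} treats singular bimodules and completes the proofs of the main theorems.

\section{Topology of Bott--Samelson spaces}\label{sec:top}

\subsection{Basic facts}
Let $T\subset\U(n)$ be the diagonal torus. Let $s_i$ be the permutation matrix of $(i,i+1)$, let $\alpha_i$ be the corresponding root, and put $G_i=\U(1)^{i-1}\times\U(2)\times\U(1)^{n-i-1}$. For a word $\bi=i_1\cdots i_m$ put
\[Z_\bi=G_{i_1}\times_T\cdots\times_TG_{i_m},\qquad \bar Z_\bi=Z_\bi/T .\]
The torus acts on $Z_\bi$ from both sides. We use three standard facts.

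\begin{enumerate}
\item[(T1)] The space $G_i/T$ is the representation sphere $S^{\alpha_i}$. Collapsing either pole gives cofiber sequences of $T$-$T$-spaces
\[T_+\to (G_i)_+\to S^{\alpha_i}\wedge (Ts_i)_+,\qquad (Ts_i)_+\to (G_i)_+\to S^{\alpha_i}\wedge T_+,\]
in which only the left torus acts on $S^{\alpha_i}$ \cite[\S2.2]{Liu}.
\item[(T2)] Let $n=3$ and $\{i,j\}=\{1,2\}$. The multiplication $Z_{iji}\to\U(3)$ is a homeomorphism away from $G_i$, and the preimage of $G_i$ is $Z_{ii}$. Hence $\U(3)$ is the homotopy pushout of $G_i\leftarrow Z_{ii}\to Z_{iji}$. This is due to Kitchloo; see \cite[\S2.1]{Liu}.
\item[(T3)] The space $\bar Z_\bi$ is a closed complex manifold on which $T$ acts holomorphically. Hence the tangent bundle of $Z_\bi$ is equivariantly the sum of a trivial bundle and a complex one. If $\bi$ is a reduced word for the longest permutation, then $Z_\bi\to\U(n)$ is a homeomorphism over the open Bruhat cell.
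\end{enumerate}

\subsection{Orientations from three strands}
Let $n=3$, let $V=\CC e_1\oplus\CC e_2$, and let $S\subset T$ be the circle of matrices $\mathrm{diag}(1,1,t)$. Then $\bar Z_{121}$ is the space of triples $(\ell,\Pi,\ell')$, where $\Pi\subset\CC^3$ is a plane and $\ell\subset V\cap\Pi$ and $\ell'\subset\Pi$ are lines. The subspace $\bar Z_{11}$ is given by $\Pi=V$. It equals $\PP(V)\times\PP(V)$, and $S$ acts trivially on it. The module $E^*(\bar Z_{11})$ is free on $1,y,z,yz$, where $y$ and $z$ are the standard generators of the two factors. We write $E^*_S$ for Borel cohomology.

\begin{proposition}\label{prop:orient}
Suppose that some $\xi\in E^4_S(\bar Z_{121})$ restricts to a class in $E^4(\bar Z_{11})$ with $yz$-coefficient $1$. Then $E$ is complex orientable.
\end{proposition}

\begin{proof}
Let $D\subset\bar Z_{121}$ be the submanifold $\ell=\ell'$. The map $r(\ell,\Pi,\ell')=(\ell,\Pi,\ell)$ is an equivariant retraction onto $D$, so $\xi-r^*\xi$ vanishes on $D$. The map
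\[\bar Z_{121}\to\PP(V)\times\CP^2,\qquad(\ell,\Pi,\ell')\mapsto(\ell,\ell'),\]
is a homeomorphism from the complement of $D$ to the complement of the diagonal. By excision, $\xi-r^*\xi$ is pulled back from a class $\xi'\in E^4_S(\PP(V)\times\CP^2)$. On $\bar Z_{11}$ the class $r^*\xi$ comes from the first factor. So $\xi'$ also has $yz$-coefficient $1$ there.

Since $S$ acts trivially on $\PP(V)$, we can write $\xi'=\xi_0+y\xi_1$ with $\xi_0,\xi_1\in E^*_S(\CP^2)$. Thus $\xi_1\in E^2(N)$, where $N=(\CP^2)_{hS}$ is simply connected. For $f\colon S^2\to N$, let $\deg f\in\pi_0E$ be the coefficient of the generator in $f^*\xi_1$. This is a homomorphism on $\pi_2N=H_2N$, and it takes the value $1$ on the line $\PP(V)$ in the fiber.

The fixed points $[e_1]$ and $[e_3]$ give sections $\gamma_1,\gamma_3\colon BS=\CP^\infty\to N$. Restricted to $\CP^1$, they satisfy $[\gamma_3]-[\gamma_1]=\pm[\PP(V)]$ in $H_2N$. To see this, pair with the basis of $H^2N$ given by the tautological line bundle and the generator of $H^2(BS)$. Therefore the reduced part of $\pm(\gamma_3^*\xi_1-\gamma_1^*\xi_1)$ is a complex orientation.
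\end{proof}

Write $E_*=\pi_*E$. For a homogeneous prime $\fp\subset E_*$, let $E_\fp$ be the $\EE_\infty$-ring obtained by inverting the homogeneous elements outside $\fp$. Call $E$ \emph{local} if $E_*$ has a unique maximal homogeneous ideal.

\begin{lemma}\label{lem:local}
If every $E_\fp$ is complex orientable, then so is $E$.
\end{lemma}

\begin{proof}
The map $\tilde E^*(\CP^m)\to\tilde E^*(\CP^1)$ is onto for every $m$, because it is onto after each localization. The powers of any lift of the generator, together with $1$, form a basis of $E^*(\CP^m)$. Hence every $E^*(\CP^{m+1})\to E^*(\CP^m)$ is onto. A compatible sequence of lifts comes from a class on $\CP^\infty$.
\end{proof}

\begin{example}\label{ex:free}
Let $E$ be the free $\EE_\infty$-ring on the unital spectrum $\mathbb S\to\Sigma^{-2}\CP^\infty$, the first stage of the tower in \cite{HL}. It is connective and complex orientable. Moreover $H\mathbb F_2\otimes E$ is the free $\EE_\infty$-algebra over $H\mathbb F_2$ on classes in degrees $2,4,\dots$. So the nonzero class $b\in H_2(E;\mathbb F_2)$ has $Q^3b\neq0$. A unital map $\MU\to E$ hits $b$, because $\mathrm{Sq}^2$ is nonzero on the Thom class. Since $H_5(\MU;\mathbb F_2)=0$, there is no $\EE_\infty$-map $\MU\to E$.
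\end{example}

\section{Bott--Samelson bimodules}\label{sec:bim}

\subsection{Bimodules over an arbitrary ring spectrum}
For a space $Z$ put $E[Z]=E\otimes\Sigma^\infty_+Z$. Let $\cM_n$ be the $\infty$-category of $E[T]$-$E[T]$-bimodules in $E$-modules that are compact as right modules. We write $\otimes_{E[T]}$ as juxtaposition, so that $E[Z]\,E[Z']=E[Z\times_TZ']$. Put
\[\one=E[T],\quad B_\bi=E[Z_\bi],\quad B_{w_0}=E[\U(n)],\quad\sigma_i=E[Ts_i],\quad\theta_i=S^{\alpha_i}\wedge E[T].\]
When $n=2$ we drop the index $i$.

The $\theta_i$ are invertible and commute with one another. A \emph{twist} is a shift of a product of the $\theta_i^{\pm1}$. If $L$ is a twist, then $LM$ is a shift of $M$ as a right module. By (T1) there are cofiber sequences
\begin{equation}\label{eq:cof}
\one\xrightarrow{u}B_i\to\theta_i\sigma_i,\qquad \sigma_i\xrightarrow{v}B_i\xrightarrow{\varepsilon}\theta_i .
\end{equation}
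Let $K_i$ be the fiber of the multiplication $\mu\colon B_iB_i\to B_i$.

\begin{lemma}\label{lem:BB}
The maps $uB_i$ and $B_iu$ are sections of $\mu$, so $B_iB_i\simeq B_i\oplus K_i$. The maps $\varepsilon B_i$ and $B_i\varepsilon$ restrict to equivalences $K_i\simeq\theta_iB_i$ and $K_i\simeq B_i\theta_i$.
\end{lemma}

\begin{proof}
The first claim is clear. The composites $\mu\circ vB_i$ and $\mu\circ B_iv$ are induced by homeomorphisms. So $K_i$ maps by equivalences to the cofibers of $vB_i$ and $B_iv$.
\end{proof}

For $n=3$ and $\{i,j\}=\{1,2\}$, fact (T2) gives a cofiber sequence
\begin{equation}\label{eq:iji}
K_i\xrightarrow{\iota_i}B_{iji}\to B_{w_0},
\end{equation}
where $\iota_i$ is the composite $K_i\to B_{ii}\to B_{iji}$.

\subsection{Splittings}
Over a complex orientable $E$, every complex vector bundle has a Thom class, and the projective bundle theorem holds. We need nothing more than this.

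\begin{proposition}\label{prop:split}
Let $E$ be complex orientable.
\begin{enumerate}
\item $\theta_i\simeq\one\sh2$.
\item If $\bi$ is a reduced word for the longest permutation, then $B_\bi\to B_{w_0}$ has a section.
\item Let $G\subset\U(n)$ be a block diagonal product of unitary groups. Then $E[G]$ is a retract of $E[G\times_TG]$ as an $E[G]$-$E[G]$-bimodule.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A Thom class for $\alpha_i$ over $BT$ is a map $E\wedge S^{\alpha_i}\to\Sigma^2E$ of $E[T]$-modules, and it is an equivalence.

(2) Write $Z=Z_\bi$, $\pi\colon Z\to\U(n)$ and $d=n^2$. By (T3), the tangent bundle of $Z$ has a Thom class in Borel $T\times T$-equivariant $E$-cohomology. Equivariant Atiyah duality \cite[III.5]{LMS} then gives an equivalence of bimodules $\Sigma^dE^Z\to E[Z]$. On underlying spectra it is the cap product with a fundamental class $[Z]$. The composite of bimodule maps
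\[\Sigma^dE^{\U(n)}\xrightarrow{\pi^*}\Sigma^dE^Z\to E[Z]\xrightarrow{\pi_*}E[\U(n)]\]
is the cap product with $\pi_*[Z]$. This class generates the local homology at the points of the open Bruhat cell. Since $\U(n)$ is connected, it is a fundamental class. By Poincar\'e duality the composite is an equivalence, so $\pi_*$ has a section.

(3) The module $E^*(G/T)$ has a basis, containing $1$, of monomials in the Chern classes of the tautological line bundles. These monomials lift to $E^*_G(G/T)=E^*(BT)$. They therefore give an equivalence of $E[G]$-modules from $E[G/T]$ to a sum of shifts of the trivial module $E$, one of them unshifted. Now use the homeomorphism $G\times_TG\cong G/T\times G$ given by $(g,g')\mapsto(gT,gg')$.
\end{proof}

\begin{proposition}\label{prop:splitiff}
The sequence \eqref{eq:iji} for $i=1$ splits if and only if $E$ is complex orientable.
\end{proposition}

\begin{proof}
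One direction is Proposition~\ref{prop:split}(2). Conversely, let $r$ be a retraction of $\iota_1$. Apply $-\otimes_{E[T]}E$ and restrict the left action to $S$. Then $K_1$ becomes the fiber $\bar K$ of the map $E[\bar Z_{11}]\to E[\PP(V)]$ induced by the second projection, and $r$ becomes an equivariant retraction $E[\bar Z_{121}]\to\bar K$.

The class $yz$ is equivariant, since $S$ acts trivially on $\bar Z_{11}$. Restricting it to $\bar K$ and composing with $r$ gives $\xi\in E^4_S(\bar Z_{121})$. The difference $\xi|_{\bar Z_{11}}-yz$ vanishes on $\bar K$, so it is pulled back from the second factor. Now apply Proposition~\ref{prop:orient}.
\end{proof}

\subsection{Soergel modules}
For $M\in\cM_n$ put $W(M)=\pi_*\Hom_{E[T]}(M,E)$, using maps of right modules. Thus $W(B_\bi)=E^*(\bar Z_\bi)$. If $E$ is oriented, then $W$ takes values in modules over $E^*(BT)=E^*[[x_1,\dots,x_n]]$. If moreover $\kappa$ is the graded residue field of a homogeneous prime, put $W_\kappa(M)=W(M)\otimes_{E_*}\kappa$.

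To treat a general $E$ we pass to the oriented ring $E'=\MU\otimes E$. The nilpotence theorem \cite{DHS} says that for any ring spectrum $A$, the kernel of $\pi_*A\to\MU_*A$ consists of nilpotent elements. In particular $E'\neq0$ if $E\neq0$. Let $\Lambda$ be the quotient of $E_*$ by its nilradical. It is a commutative graded ring.

\begin{lemma}\label{lem:cons}
A map $f$ in $\cM_n$ is an equivalence if $W(f)$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $N$ be the cofiber of $f$, and let $N'=\MU\otimes N$. By compactness, $\Hom_{E'[T]}(N',E')=0$. The module $E'[T]$ lies in the thick subcategory generated by the trivial module $E'$, because $E'[\U(1)]$ is the fiber of $E'\to E'\wedge S^{\CC}\simeq\Sigma^2E'$. So the compact module $N'$ has zero dual, and $N'=0$. Since $N$ is a compact $E$-module, the ring spectrum $\End_E(N)$ has zero $\MU$-homology. By the nilpotence theorem it is zero.
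\end{proof}

\begin{lemma}\label{lem:indec}
Let $E$ be oriented and $n=3$. The modules $W_\kappa(M)$ for $M=B_1,B_2,B_{12},B_{21},B_{w_0}$ are indecomposable, of dimensions $2,2,4,4,6$. No shift of $W_\kappa(B_1)$ is isomorphic to $W_\kappa(B_2)$.
\end{lemma}

\begin{proof}
The spaces in question are Schubert varieties in the flag manifold. Their integral cohomology has a basis of monomials in the $x_i$, so their $E$-cohomology does too. Thus the modules are cyclic and the $x_i$ act nilpotently, which makes them indecomposable. Finally, $x_1$ acts nontrivially on $W_\kappa(B_1)$ and by zero on $W_\kappa(B_2)$.
\end{proof}

For any $E$ and any twist $L$, the module $W(L)$ is free of rank one. The module $W(LB_i)$ is a shift of $E^*(S^2)$, so it is free on $1$ and $y$.

\begin{lemma}\label{lem:scalar}
Let $L,L'$ be twists, and let $f$ be a map $L\to L'$ or $LB_i\to L'B_i$.
\begin{enumerate}
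\item There is a homogeneous element $\scal(f)\in\Lambda$ such that $W(f)\otimes\Lambda$ is multiplication by $\scal(f)$ in the first case, and has the form $1\mapsto\scal(f)+by$, $y\mapsto\scal(f)y$ in the second.
\item The map $f$ is an equivalence if and only if $\scal(f)$ is a unit.
\item If $n=3$ and $f\colon LB_1\to L'B_1$ factors through a finite sum of bimodules $L''B_2$, $L''B_{12}$ and $L''B_{w_0}$, with $L''$ twists, then $\scal(f)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first case is clear. In the second, after base change to $E'$ the map $W(f)$ commutes with $x_i$, which acts by $1\mapsto\pm y\mapsto0$. So the claimed identities between matrix entries hold in $E'_*$. By the nilpotence theorem they hold in $\Lambda$.

(2) This follows from (1) and Lemma~\ref{lem:cons}.

(3) By additivity we may assume that there is one summand. If $\scal(f)$ were nonzero in a residue field $\kappa$ of $E'_*$, then $W_\kappa(B_1)$ would be a retract of a shift of $W_\kappa(B_2)$, $W_\kappa(B_{12})$ or $W_\kappa(B_{w_0})$. Lemma~\ref{lem:indec} rules this out. So a lift of $\scal(f)$ is nilpotent in $E'_*$, and hence in $E_*$.
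\end{proof}

If $E$ is local with residue field $\kappa$, it follows that twists and the bimodules $LB_i$ have local graded endomorphism rings with residue field $\kappa$. For such a bimodule $N$, let $m_N(M)$ be the quotient of $\pi_*\Hom(N,M)$ by the homogeneous maps that are not split injective. This is an additive functor from the homotopy category $h\cM_n$ to graded $\kappa$-vector spaces. It is nonzero on $M$ exactly when a shift of $N$ is a retract of $M$.

\section{The $(\infty,2)$-categories of Soergel bimodules}\label{sec:cat}

\subsection{The Morita category}
For a composition $a=(a_1,\dots,a_r)$ put $\U_a=\U(a_1)\times\dots\times\U(a_r)$. Let $\Mor_E$ be the full subcategory on the algebras $E[\U_a]$ of the Morita $(\infty,2)$-category of \cite[\S4.4]{LMGRSW}. Its hom category $\Mor_E(a,b)$ consists of the $E[\U_a]$-$E[\U_b]$-bimodules that are compact as right modules. We write composition as juxtaposition, in the order of the tensor product of bimodules.

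The symmetric monoidal structure $\boxtimes$ is $\otimes_E$, and it concatenates compositions. We abbreviate $(1,\dots,1)$ to $1^n$, so that $\Mor_E(1^n,1^n)=\cM_n$. The symmetry on $1^2$ is $\sigma$. All enrichments are linear over the connective cover $\tau_{\geq0}E$.

\subsection{Regular and singular Soergel bimodules}
Choose some objects of $\Mor_E$ and some $1$-morphisms between their tensor products. As in \cite[\S4.2]{Liu}, the factorization system of \cite[Corollary 6.2.4]{LMGRSW} produces a monoidal locally additive $(\infty,2)$-category $\cC$ that they \emph{generate}. Its objects are the words in the chosen objects. It has a monoidal functor $H\colon\cC\to\Mor_E$ that is \emph{faithful}, meaning fully faithful on hom categories. Its $1$-morphisms are the retracts of finite sums of composites of $\boxtimes$-products of generators and identities.

\begin{definition}
In each case below, the shifts $E\sh k$ of the identity of the unit object are among the generators.
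\begin{enumerate}
\item $\SBim_E$ is generated by the object $(1)$ and by $B\in\cM_2$. We write $\SBim_E(n)$ for the endomorphism category of $1^n$.
\item $\SBim^\theta_E$ is generated by the same data together with $\theta^{\pm1}\in\cM_2$.
\item $\sSBim_E$ is generated by the objects $(a)$ for $a\geq1$, and by the merges and splits. These are $E[\U(a+b)]$, viewed in $\Mor_E((a,b),(a+b))$ and in $\Mor_E((a+b),(a,b))$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:compare}
Let $E$ be complex orientable. The functor $M\mapsto\Hom_{E[T\times T]}(M,E)$ sends $B_\bi$ to Liu's bimodule $E(T\backslash Z_\bi/T)$. It is an anti-equivalence from the thick subcategory generated by the trivial module to the perfect modules over $E(BT\times BT)$. This thick subcategory contains each $E[Tw]$ for $w\in S_n$, by the Thom isomorphism, and so it contains each $B_\bi$, by \eqref{eq:cof}. Perfect modules are complete, so restriction to $E(BT)\otimes_EE(BT)$ is fully faithful on them. Thus our $\SBim_E(n)$ is the opposite of Liu's, and $R$ below corresponds to his Rouquier complex.

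Our $\boxtimes$ corresponds to the completed tensor product. This completion is implicit in the identification $E(B\U(1))^{\otimes n}\simeq E(B\U(1)^n)$ in \cite{Liu}, and it is needed already for $E=ku$. Group algebras avoid it. No proof below uses this comparison.
\end{remark}

\subsection{Complexes}
Let $\Kb(\cA)$ be the idempotent complete stable envelope of an idempotent complete additive $\infty$-category $\cA$ \cite[\S3.4]{LMGRSW}. It consists of the compact additive presheaves of spectra on $\cA$, and $\cA$ is a full subcategory closed under retracts. Applying $\Kb$ to hom categories gives $\Kbloc(\cC)$ and the fiber functor $H\colon\Kbloc(\cC)\to\Mor_E$. The functor $H$ sends both $\sh k$ and $[k]$ to $\Sigma^k$. When we form $\Kb(\cM_n)$, we regard $\cM_n$ only as an additive $\infty$-category.

The functor $\cA\to h\cA$ induces the \emph{weight complex} functor $w\colon\Kb(\cA)\to\Kb(h\cA)$. Its target consists of ordinary bounded complexes \cite[Corollary 3.4.10]{LMGRSW}, which we grade cohomologically. Since $\Kb$ is symmetric monoidal, $w$ respects composition and $\boxtimes$.

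\begin{lemma}\label{lem:weight}
If $w(X)$ is equivalent to a complex concentrated in degree $0$, then $X\in\cA$.
\end{lemma}

\begin{proof}
The functor $w$ is base change along $\cA\to h\cA$, so it preserves the lowest nonzero homotopy presheaf of a compact object. Hence $X$ is connective and $\pi_0X$ is represented by some $M\in\cA$. The cofiber of the resulting map $M\to X$ is killed by $w$, so it is zero.
\end{proof}

\section{Braidings on $\Kbloc(\SBim_E)$}\label{sec:braid}

\subsection{From braidings to crossings}
Let $\cC$ be a monoidal $(\infty,2)$-category with idempotent complete additive hom categories. Let $\cD$ be a symmetric monoidal one with idempotent complete stable hom categories. Let $H\colon\cC\to\cD$ be a faithful monoidal functor, with everything linear over a connective $\EE_\infty$-ring. Put $\cK=\Kbloc(\cC)$.

A \emph{braiding over $\cD$} is a pair of $\EE_2$-structures on $\cK$ and on $H\colon\cK\to\cD$ that enhance the given $\EE_1$-structures. A \emph{prebraiding over $\cD$} is a family of equivalence classes of invertible $1$-morphisms $C_{x,y}\in\cK(x\boxtimes y,y\boxtimes x)$ with the following properties. We suppress associators.
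\begin{enumerate}
\item[(P1)] $H(C_{x,y})$ is equivalent to the symmetry of $\cD$.
\item[(P2)] $C_{x\boxtimes x',y}\simeq(1_x\boxtimes C_{x',y})(C_{x,y}\boxtimes1_{x'})$ and $C_{x,y\boxtimes y'}\simeq(C_{x,y}\boxtimes1_{y'})(1_y\boxtimes C_{x,y'})$.
\item[(P3)] $(f\boxtimes g)\,C_{x',y'}\simeq C_{x,y}\,(g\boxtimes f)$ for all $f\in\cC(x,x')$ and $g\in\cC(y,y')$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 8.2.1]{LMGRSW}}]\label{thm:red}
Passing to crossings is an equivalence from the space of braidings over $\cD$ to the set of prebraidings over $\cD$. The same holds when the hom categories carry compatible $\ZZ$-actions.\footnote{The theorem is stated there with $\ZZ$-actions and discrete coefficients. The general form is recorded in \cite[Footnote 37]{LMGRSW} and is the one used in \cite[\S5.1]{Liu}.}
\end{theorem}

\begin{observation}\label{obs:heart}
Given (P1), condition (P3) holds for $(f,g)$ as soon as $C_{x,y}^{-1}(f\boxtimes g)C_{x',y'}$ lies in $\cC$. Indeed, this $1$-morphism and $g\boxtimes f$ have equivalent images under the faithful functor $H$.
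\end{observation}

For a complex $\beta$ on two strands, put $\beta_1=\beta\boxtimes\one$ and $\beta_2=\one\boxtimes\beta$. The \emph{slide relations} for $\beta$ are
\begin{equation}\label{eq:slide}
B_1\beta_2\beta_1\simeq\beta_2\beta_1B_2,\qquad B_2\beta_1\beta_2\simeq\beta_1\beta_2B_1 .
\end{equation}
They are unaffected by shifting $\beta$. If $\beta$ is invertible, they hold for $\beta$ if and only if they hold for $\beta^{-1}$.

\begin{lemma}[{cf.\ \cite[\S5.1]{Liu}}]\label{lem:crossing}
The space of braidings on $\Kbloc(\SBim_E)$ over $\Mor_E$ is equivalent to the set of equivalence classes of invertible $\beta\in\Kb(\SBim_E(2))$ that satisfy $H(\beta)\simeq\sigma$ and \eqref{eq:slide}.
\end{lemma}

\begin{proof}
We use Theorem~\ref{thm:red}. Condition (P2) forces $C_{m,n}$ to be the shuffle braid in $\beta=C_{1,1}$, and these braids satisfy (P2) by the interchange law. The relations \eqref{eq:slide} are (P3) for $(B,\one)$ and $(\one,B)$. With (P2) they give (P3) for all shifted Bott--Samelson bimodules. Observation~\ref{obs:heart} extends this to sums and retracts.
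\end{proof}

\subsection{The Rouquier complex}
In $\Kb(\cM_2)$ put
\[F=\cofib(u\colon\one\to B),\qquad F'=\fib(\varepsilon\colon B\to\theta),\qquad R=F\sh{-2}.\]
We call $R$ the \emph{Rouquier complex}. By \eqref{eq:cof} we have $H(F)\simeq\theta\sigma$. So $H(R)\simeq\sigma$ when $E$ is complex orientable.

\begin{proposition}\label{prop:inv}
For every $E$ we have $FF'\simeq\theta\simeq F'F$. Hence $F$ is invertible in $\Kb(\SBim_E^\theta(2))$. If $E$ is complex orientable, it is invertible in $\Kb(\SBim_E(2))$.
\end{proposition}

\begin{proof}
We have $FF'=\fib(FB\to F\theta)$. By Lemma~\ref{lem:BB}, the composite $K\to BB\to FB$ is an equivalence. Under it, the map $FB\to F\theta$ becomes $K\simeq B\theta\to F\theta$, whose fiber is $\theta$. The other order is symmetric. The last claim follows from Proposition~\ref{prop:split}(1).
\end{proof}

\begin{proposition}\label{prop:slide}
If $E$ is complex orientable, then $F$ satisfies \eqref{eq:slide} in $\Kb(\SBim_E(3))$. Conversely, if $w(F)$ satisfies \eqref{eq:slide} in $\Kb(h\cM_3)$, then $E$ is complex orientable.
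\end{proposition}

\begin{proof}
The complex $B_1F_2F_1$ is the total cofiber of the square with vertices $B_1,B_{11},B_{12},B_{121}$. We have $B_{11}\simeq B_1\oplus K_1$ by Lemma~\ref{lem:BB}. Arguing in the same way for $F_2F_1B_2$, we get, for every $E$,
\begin{equation}\label{eq:twoterm}
B_1F_2F_1\simeq\cofib(B_{12}\oplus K_1\to B_{121}),\qquad F_2F_1B_2\simeq\cofib(B_{12}\oplus K_2\to B_{212}).
\end{equation}
The maps on $K_1$ and $K_2$ are $\iota_1$ and $\iota_2$.

Suppose that $E$ is orientable. Both sequences \eqref{eq:iji} split by Proposition~\ref{prop:split}(2), so they remain cofiber sequences in $\Kb(\SBim_E(3))$. Hence both complexes in \eqref{eq:twoterm} are equivalent to the cofiber of the map $B_{12}\to B_{w_0}$ induced by multiplication. Exchanging the indices $1$ and $2$ gives the second relation.

Conversely, suppose that the two-term complexes in \eqref{eq:twoterm} are homotopy equivalent. Then the identity of $B_{12}\oplus K_1$ has the form $gf+hd$. Here $d$ is the differential, and $gf$ factors through $B_{12}\oplus K_2$. Its component on $K_1$ reads $1=\phi+h'\iota_1$, where $\phi$ factors through $B_{12}\oplus K_2$. Since $K_i\simeq\theta_iB_i$, Lemma~\ref{lem:scalar} gives $\scal(\phi)=0$. So $\scal(h'\iota_1)=1$, and $h'\iota_1$ is an equivalence. Thus $\iota_1$ splits, and Proposition~\ref{prop:splitiff} applies.
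\end{proof}

\subsection{Invertible complexes on two strands}
In this subsection $E$ is local, but not necessarily orientable. We work with ordinary complexes up to homotopy and omit $w$ from the notation.

Put $\cA=h\SBim_E^\theta(2)$. By Lemmas~\ref{lem:BB} and~\ref{lem:scalar}, it is a Krull--Schmidt category whose indecomposables are the twists $L$ and the bimodules $BL$. Sums of the latter form a two-sided tensor ideal $\cI$. A complex is \emph{minimal} if no component of its differential between indecomposables is invertible. Every bounded complex is the direct sum of a contractible complex and a minimal one, and the latter is unique up to isomorphism.

\begin{proposition}\label{prop:pic}
Let $X\in\Kb(\cA)$ be invertible. The minimal model of $X$ has exactly one summand that is a twist. If this summand is $L$, in degree $e$, then $X\simeq(F[-1])^kL[-e]$ for some $k\in\ZZ$.
\end{proposition}

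\begin{proof}
\emph{Step 1.} Let $X$ and $Y$ be minimal. The twist summands of $XY$ are the products of twist summands of $X$ and $Y$, and no component of the differential between them is invertible. Reducing modulo the radical of $\cA$ shows that they all survive in the minimal model of $XY$. Taking $Y=X^{-1}$ proves the first claim. It also shows that $\lambda(X):=L[-e]$ is multiplicative in $X$.

\emph{Step 2.} We claim that the minimal model $Y$ of $XB$ lies in a single degree $d(X)$. This is the usual argument for tilting complexes over local rings; compare \cite{RZ}. The terms of $Y$ lie in $\cI$. Suppose that its lowest and highest degrees are $a<b$. Choose a twist $L'$ such that $Y^a$ and $Y^bL'$ have a common indecomposable summand. Projection and inclusion define a chain map $Y\to YL'[b-a]$, which is not null-homotopic by minimality. But $X$ is invertible, so
\[\Hom(XB,XBL'[b-a])=\Hom(B,BL'[b-a])=0 .\]
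This proves the claim. It follows that $XM$ lies in degree $d(X)$ for every $M\in\cI$, and that $d$ is additive in $X$.

\emph{Step 3.} Suppose that $X$ is minimal, with $\lambda(X)=\one$ and $d(X)=0$. If its highest degree $b$ is positive, then $X^b\in\cI$. By minimality, the inclusion $X^b[-b]\to X$ is not null-homotopic. On the other hand,
\[\Hom(X^b[-b],X)=\Hom(X^{-1}X^b[-b],\one)=0,\]
because $X^{-1}X^b$ lies in degree $0$. So $b=0$, and dually the lowest degree is $0$. Thus $X=\one\oplus M$ with $M\in\cI$, and likewise for $X^{-1}$. Multiplying the two shows that $M=0$.

\emph{Step 4.} We have $\lambda(F[-1])=\one$. Also $d(F[-1])=1$, since $FB\simeq K$. Apply Step 3 to $(F[-1])^{-k}X\lambda(X)^{-1}$ with $k=d(X)-e$.
\end{proof}

If $X$ has terms in $\SBim_E(2)$, its twist summand is a shift of $\one$. In that case $X\simeq F^k\sh i[j]$ for some $k,i,j$.

\begin{proposition}\label{prop:exp}
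If $F^k$ satisfies \eqref{eq:slide} in $\Kb(h\cM_3)$, then $k=\pm1$.
\end{proposition}

\begin{proof}
The relations survive base change. Replacing $E$ by a localization of $\MU\otimes E\neq0$, we may assume that $E$ is local and oriented. Replacing $k$ by $-k$ if necessary, we may assume that $k\geq0$. Lemma~\ref{lem:indec} excludes $k=0$. Suppose that $k\geq2$.

Put $m=m_{B_1}$. We have $B_{iji}\simeq B_{w_0}\oplus B_i\sh2$. So by Lemma~\ref{lem:indec}, $m(B_{121})$ is one-dimensional and $m(B_{212})=0$.

Let $X$ be the minimal model of $(F[-1])^k$. It lies in degrees $0,\dots,k$, and its only twist summand is in degree $0$. Since $d(X)=k$, we have $X^k\neq0$. Hence the terms of $B_1X_2X_1$ in degrees $2k-1$ and $2k$ are sums of shifts of $B_{121}$, and the top one is nonzero. Up to sign, each nonzero component of the differential between them is
\[\phi=B_1(\one\boxtimes f)B_1\qquad\text{or}\qquad\phi=B_1B_2(f\boxtimes\one),\]
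where $f$ is a noninvertible homogeneous endomorphism of $B$.

The map $m(\phi)$ is multiplication by an element of $\kappa$. Suppose that this element is nonzero, and lift it to a unit $a\in E_*$. Then $1-a^{-1}f$ is invertible, and hence so is $1-a^{-1}\phi$. But $m$ sends the latter to zero, which is absurd. So $m(\phi)=0$, and $m(B_1X_2X_1)$ has nonzero cohomology in degree $2k$.

The term of $X_2X_1B_2$ in degree $2k$ is a sum of shifts of $B_{212}$, so $m$ kills it. This contradicts \eqref{eq:slide}.
\end{proof}

\subsection{Necessity of an orientation}
We return to an arbitrary $E$.

\begin{theorem}\label{thm:nec}
Suppose that an invertible $\beta\in\Kb(\SBim_E(2))$ satisfies \eqref{eq:slide} in $\Kb(\cM_3)$. Then $E$ is complex orientable. Moreover, over each $E_\fp$ the complex $w(\beta)$ becomes $R^{\pm1}\sh i[j]$ for some $i$ and $j$.
\end{theorem}

\begin{proof}
Apply $w$ and base change to $E_\fp$. By Propositions~\ref{prop:pic} and~\ref{prop:exp}, $w(\beta)$ becomes a shift of $F^{\pm1}$. So $w(F)$ satisfies \eqref{eq:slide} over $E_\fp$. By Proposition~\ref{prop:slide}, $E_\fp$ is orientable. Now use Lemma~\ref{lem:local}.
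\end{proof}

For every $E$, the complex $F\theta^{-1}$ is invertible and lifts $\sigma$. One might therefore hope to braid the larger category $\Kbloc(\SBim_E^\theta)$ instead. This fails as well.

\begin{proposition}\label{prop:twisted}
If $h_1\Kbloc(\SBim_E^\theta)$ admits a braiding, then $E$ is complex orientable.
\end{proposition}

\begin{proof}
Let $\beta$ be the weight complex of the crossing. Naturality gives $\theta_1\beta_2\beta_1\simeq\beta_2\beta_1\theta_2$. By base change and Lemma~\ref{lem:local}, we may assume that $E$ is local. We may also take $\beta$ to be minimal, with unique twist summand $L$.

Put $N=\theta_1L_2L_1$, a summand of $\theta_1\beta_2\beta_1$. Apart from $N$ and $L_2L_1\theta_2$, every summand on either side becomes a shift of $B_1$, $B_2$ or $B_{21}$ over $E'$. By Lemma~\ref{lem:indec}, $m_N$ kills these summands. So $m_N(L_2L_1\theta_2)\neq0$, which means that $\theta_1$ is a shift of $\theta_2$.

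Apply $-\otimes_{E[T]}E$ and restrict to $S$, on which $\alpha_1$ is trivial and $\alpha_2$ has weight $\pm1$. We find that $E\wedge S^{\CC}$ is a shift of the trivial $E[S]$-module. After multiplication by a unit of $E_*$, this is a Thom class for the tautological bundle on $\CP^\infty$, that is, a complex orientation.
\end{proof}

\subsection{Classification}

\begin{theorem}\label{thm:class}
Theorem~\ref{thm:B} holds for $\cC=\SBim_E$.
\end{theorem}

\begin{proof}
Put $R(\epsilon,j)=R^\epsilon\sh{-j}[j]$. By Propositions~\ref{prop:inv} and~\ref{prop:slide}, it satisfies the conditions of Lemma~\ref{lem:crossing}. A locally constant function is a finite family of orthogonal idempotents $e_\nu\in\pi_0E$ with sum $1$, labeled by distinct pairs $(\epsilon_\nu,j_\nu)$. The complex $\bigoplus_\nu e_\nu R(\epsilon_\nu,j_\nu)$ then satisfies the same conditions. We show that every $\beta$ as in Lemma~\ref{lem:crossing} has this form for a unique function.

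Fix an orientation. For $M\in h\SBim_E(2)$, the operator $x=x_1$ on $W(M)\otimes\Lambda$ has square zero. Put
\[\rho_\one(M)=\ker x/\im x,\qquad\rho_B(M)=\im x .\]
These are contravariant additive functors to finitely generated projective graded $\Lambda$-modules, and they commute with localization of $E$. The modules $\rho_\one(\one)$ and $\rho_B(B)$ are free of rank one, while $\rho_\one(B)=\rho_B(\one)=0$.

The pair $\rho=(\rho_\one,\rho_B)$ is full, because every object is a retract of a sum of shifts of $\one$ and $B$, and matrices over $\Lambda$ lift to $E_*$. It is also conservative. This follows from Lemma~\ref{lem:cons}, since $W(M)\otimes\Lambda$ has a natural filtration with quotients $\rho_B,\rho_\one,\rho_B$.

By Theorem~\ref{thm:nec}, over $E_\fp$ the complex $w(\beta)$ is $R^\epsilon\sh i[j]$. So each of the complexes $\rho_\one(w\beta)\otimes\kappa(\fp)$ and $\rho_B(w\beta)\otimes\kappa(\fp)$ has one-dimensional total cohomology. The two degrees in which this cohomology lies determine $(\epsilon,j)$, and conversely. By semicontinuity, the loci on which $(\epsilon,j)$ is constant form a finite partition of the homogeneous spectrum of $\Lambda$ into closed sets. Such a partition comes from a unique family of orthogonal idempotents of $\pi_0E$. Thus $\beta$ determines a locally constant function, and this recovers the function we started from in the first paragraph.

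Splitting $E$ as a product, we may assume that $(\epsilon,j)$ is constant. Put $Y=\beta R(\epsilon,j)^{-1}$. For every $\fp$, the cohomology of $\rho(wY)\otimes\kappa(\fp)$ lies in degree $0$. If $wY$ has a nonzero term outside degree $0$, then $\rho$ of the outermost differential on that side is split injective or split surjective, since this holds over every residue field. As $\rho$ is full and conservative, the differential itself splits, and the outermost term can be cancelled. So $wY$ is equivalent to a complex in degree $0$.

By Lemma~\ref{lem:weight}, $Y$ lies in $\SBim_E(2)$. Since $H(Y)\simeq\one$ and $H$ is faithful, $Y\simeq\one$.
\end{proof}

\section{Braidings on singular Soergel bimodules}\label{sec:sing}

\subsection{Descent of braidings}
Let $H\colon\cC\to\cD$ and $\cK=\Kbloc(\cC)$ be as in Theorem~\ref{thm:red}.

\begin{definition}
A \emph{cover} of an object $x$ in a $2$-category is an adjoint pair of $1$-morphisms $p$ from $\tilde x$ to $x$ and $q$ from $x$ to $\tilde x$, with unit $1_{\tilde x}\to pq$ and counit $qp\to1_x$, such that $1_x$ is a retract of $qp$.
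\end{definition}

Covers are preserved by $\boxtimes$, by $H$, and by composition with invertible $1$-morphisms. The adjunction makes $pq$ an algebra and $p$ a left module over it.

\begin{lemma}\label{lem:monadic}
Let $(p,q)$ be a cover of $x$ in $\cK$. For every $z$, the functor $N\mapsto pN$ is an equivalence from $\cK(x,z)$ to the left $pq$-modules in $\cK(\tilde x,z)$. The same holds in $\cD$.
\end{lemma}

\begin{proof}
Pass to Ind-completions. The functor $N\mapsto pN$ preserves colimits and has left adjoint $M\mapsto qM$. It is conservative, because $N$ is a retract of $qpN$. So it is monadic by the Barr--Beck--Lurie theorem \cite[Theorem 4.7.3.5]{HA}. If $pN$ is compact, then so is $qpN$, and hence so is its retract $N$.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $(p,q)$ be a cover of $x$ in $\cC$, and let $C,C'\in\cK(x,z)$ be invertible. If $pC\simeq pC'$ and $H(C)\simeq H(C')$, then $C\simeq C'$.
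\end{lemma}

\begin{proof}
The $1$-morphism $C'C^{-1}$ is a retract of $qpC'C^{-1}\simeq qp$, so it lies in $\cC$. Its image under $H$ is the identity, and $H$ is faithful.
\end{proof}

\begin{theorem}\label{thm:descent}
Let $\cC_0\subset\cC$ be a full monoidal subcategory. Suppose that every object of $\cC$ has a cover in $\cC$ by an object of $\cC_0$. Then restriction is an equivalence from the space of braidings on $\Kbloc(\cC)$ over $\cD$ to the space of braidings on $\Kbloc(\cC_0)$ over $\cD$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:red}, it suffices to show that a prebraiding $X$ for $\cC_0$ extends uniquely to $\cC$. Choose covers $(p_x,q_x)$, taking identities when $x\in\cC_0$. Given $x$ and $y$, put
\[P=p_x\boxtimes p_y,\quad Q=q_x\boxtimes q_y,\quad P'=p_y\boxtimes p_x,\quad Q'=q_y\boxtimes q_x,\]
and abbreviate $X_{\tilde x,\tilde y}$ to $X$. By (P3), the crossing $C=C_{x,y}$ of any extension satisfies
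\begin{equation}\label{eq:fork}
PC\simeq XP' .
\end{equation}
So an extension is unique, by Lemma~\ref{lem:unique}.

\emph{Construction of $C$.} The pairs $(P,Q)$ and $(XP',Q'X^{-1})$ are covers of $x\boxtimes y$ and $y\boxtimes x$ by the same object $\tilde x\boxtimes\tilde y$. Their algebras are $A=PQ$ and $A'=XP'Q'X^{-1}$. Applying (P3) in $\cC_0$ to $(p_xq_x,p_yq_y)$ shows that $A'\simeq A$ as $1$-morphisms. So both algebras lie in $\cC$.

Let $\varsigma$ be the symmetry of $\cD$ from $H(x\boxtimes y)$ to $H(y\boxtimes x)$. By (P1) and the naturality of the symmetry, $H(XP')\simeq H(P)\varsigma$. Since $\varsigma$ is invertible, this induces an equivalence of algebras $\psi\colon H(A)\simeq H(A')$, for which $H(XP')\simeq H(P)\varsigma$ as $H(A)$-modules. On the endomorphisms of $\tilde x\boxtimes\tilde y$ in $\cC$, the functor $H$ is monoidal and fully faithful. So $\psi$ lifts to an equivalence of algebras $A\simeq A'$.

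Now $P$ and $XP'$ are modules over the same algebra. Applying Lemma~\ref{lem:monadic} to each cover gives $1$-morphisms $C$ and $\bar C$ with $PC\simeq XP'$ and $XP'\bar C\simeq P$ as modules. Then $PC\bar C\simeq P$ and $XP'\bar CC\simeq XP'$ as modules. By the same lemma, $\bar C$ is inverse to $C$. Also $H(P)H(C)\simeq H(P)\varsigma$ as modules, so $H(C)\simeq\varsigma$ by the lemma in $\cD$. Thus $C_{x,y}:=C$ satisfies (P1) and \eqref{eq:fork}. It agrees with $X$ on $\cC_0$.

\emph{Condition (P3).} Let $f\in\cC(x,x_1)$ and $g\in\cC(y,y_1)$. Mark the data for $(x_1,y_1)$ with a subscript $1$, and put $N=C^{-1}(f\boxtimes g)C_1$. From \eqref{eq:fork} we get $P'C^{-1}\simeq X^{-1}P$. Taking adjoints in \eqref{eq:fork} gives $C_1Q_1'\simeq Q_1X_1$. Hence
\[P'NQ_1'\simeq X^{-1}\,(p_xfq_{x_1}\boxtimes p_ygq_{y_1})\,X_1 .\]
This lies in $\cC$, by (P3) for $\cC_0$. So $Q'P'NQ_1'P_1'$ lies in $\cC$, and so does its retract $N$. Observation~\ref{obs:heart} now gives (P3).

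\emph{Condition (P2).} The two sides of the first identity have equivalent images under $H$. Multiply them on the left by the cover $p_x\boxtimes p_{x'}\boxtimes p_y$. By (P3) for $C$ and (P2) for $X$, both become $X_{\tilde x\boxtimes\tilde x',\tilde y}(p_y\boxtimes p_x\boxtimes p_{x'})$. So they are equivalent by Lemma~\ref{lem:unique}. The second identity is proved in the same way.
\end{proof}

\begin{lemma}\label{lem:covers}
Let $E$ be complex orientable. Then every composition $a$ of $n$ has a cover by $1^n$ in $\sSBim_E$, and the full subcategory on the objects $1^n$ is $\SBim_E$.
\end{lemma}

\begin{proof}
Let $p_a$ and $q_a$ be $E[\U_a]$, viewed as an $E[T]$-$E[\U_a]$-bimodule and as an $E[\U_a]$-$E[T]$-bimodule. They are composites of merges and of splits, respectively. They are adjoint, since they represent restriction and induction. The identity is a retract of $q_ap_a=E[\U_a\times_T\U_a]$ by Proposition~\ref{prop:split}(3).

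Each $B_i$ is a merge followed by a split. Conversely, consider a composite $f_1\cdots f_r$ of merges and splits passing through compositions $1^n=a^0,a^1,\dots,a^r=1^n$. It is a retract of the product of the bimodules $p_{a^{k-1}}f_kq_{a^k}$. Each factor is $E[\U_b]\in\cM_n$, where $b$ is the coarser of $a^{k-1}$ and $a^k$. This is a $\boxtimes$-product of bimodules $B_{w_0}$, so it lies in $\SBim_E(n)$ by Proposition~\ref{prop:split}(2).
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For $\SBim_E$ this is Theorem~\ref{thm:class}. The case of $\sSBim_E$ follows by Theorem~\ref{thm:descent} and Lemma~\ref{lem:covers}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Conditions (1) and (4) are equivalent by Proposition~\ref{prop:splitiff}. Theorem~\ref{thm:B} shows that (1) implies (2), and applying $h_1$ shows that (2) implies (3).

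Assume (3). For either choice of $\cC$, the endomorphism category of $1^2$ is $\SBim_E(2)$, because a composite of merges and splits from $1^2$ to itself is a power of $B$. So the crossing of two $1$-colored strands is an invertible $\beta\in\Kb(\SBim_E(2))$. By the hexagon axioms and naturality, it satisfies \eqref{eq:slide}. Theorem~\ref{thm:nec} gives (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put $O=\mathbb Q[x_1,\dots,x_n]$, and let $O^a\subset O$ be the ring of partially symmetric polynomials attached to a composition $a$. The category $\sSBim$ is generated by the graded bimodules $O^{(a,b)}$ between $O^{(a,b)}$ and $O^{(a+b)}$, with their grading shifts. As in \cite{LMGRSW}, the fiber functor sends $a$ to the perfect graded $O^a$-modules. It is faithful, since discrete bimodules form a full subcategory of the derived $\infty$-category. The full subcategory on the objects $1^n$ is $\SBim$ \cite{Wi}.

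The extension $O^a\subset O$ is a graded Frobenius extension \cite{Wi}. So $p_a={}_OO_{O^a}$ is adjoint to a grading shift $q_a$ of ${}_{O^a}O_O$. The counit is the Frobenius trace $q_ap_a\to O^a$, which is split surjective, and $q_ap_a$ is a sum of grading shifts of $O^a$. Thus $(p_a,q_a)$ is a cover. The first claim now follows from Theorem~\ref{thm:descent}.

Let $C$ be the resulting crossing of $(a)$ and $(b)$, and let $C'$ be the Rickard complex of the same sign. By \cite[Propositions 2.25 and 2.27]{HRW}, Rickard complexes are invertible, and merges and splits slide through them up to homotopy equivalence. For colors $(1,1)$ they are Rouquier complexes. Hence $C'$ satisfies \eqref{eq:fork} up to shifts. So, up to shifts, $C'C^{-1}$ is a retract of $QPC'C^{-1}\simeq QP$, which is a sum of grading shifts of the identity. By the Krull--Schmidt property, $C'C^{-1}$ is itself a sum of shifts of the identity. It is invertible, so there is only one summand.
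\end{proof}

\begin{remark}
Our negative results concern complexes over an additive category of bimodules, in which only split sequences are exact. For nonorientable $E$, one could try to make the nonsplit sequence \eqref{eq:iji} exact as well. We do not know whether this leads to a braided $(\infty,2)$-category over the sphere spectrum.
\end{remark}

\end{document}
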